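\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tm}{\mathbf{t}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\stp}{{\textstyle\frac73}^+}

\begin{document}

\title{Exact Asymptotics for Repetition-Free Binary Words\\ beyond the Exponent $7/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of binary words of length $n$ avoiding $\alpha$-powers is known to be polynomially bounded for $\alpha\le\frac73$ and exponential for $\alpha\ge\stp$. We determine the form of the growth throughout the exponential range. The number is $A\gamma^n+O(\theta^n)$ with $\theta<\gamma$, and it lies between $\gamma^n$ and $K\gamma^n$, where $K$ does not depend on $\alpha$. The rate $\gamma$ increases strictly with $\alpha$ and jumps exactly at the rationals. We also prove the Restivo--Salemi transition property in this range, and extend the asymptotic formula to exponents greater than $2$ over all larger alphabets.
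\end{abstract}

\section{Introduction}

This paper is about counting words that contain no large repetition. For background, see \cite{Lo}.

Let $\Sigma_k=\{0,1,\ldots,k-1\}$. We write $\epsilon$ for the empty word and $w^R$ for the reversal of $w$, and we number positions from $0$. A word has {\sl period} $p$ if any two of its letters at distance $p$ are equal. A word of length $\beta p$ with period $p$ is a {\sl $\beta$-power}; thus the English word {\tt entente} is a $\frac73$-power. For real $\alpha>1$, a word is {\sl $\alpha$-power-free} if no factor is a $\beta$-power with $\beta\ge\alpha$, and {\sl $\alpha^+$-power-free} if no factor is a $\beta$-power with $\beta>\alpha$. We treat $\alpha^+$ as an exponent lying just above $\alpha$; in arithmetic expressions it stands for the number $\alpha$. The exponents $2$, $2^+$ and $3$ give the {\sl squarefree}, {\sl overlap-free} and {\sl cubefree} words.

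Let $c(n)=c_\alpha(n)$ be the number of $\alpha$-power-free words of length $n$ over a given alphabet. Since $c(m+n)\le c(m)c(n)$, the {\sl growth rate} $\gamma=\gamma_\alpha=\lim c(n)^{1/n}$ exists, and $c(n)\ge\gamma^n$ for all $n$.

Brandenburg \cite{Br} showed that $\gamma>1$ for binary cubefree and ternary squarefree words. Karhum\"aki and Shallit \cite{KS} located the transition over two letters: $c(n)$ is polynomially bounded for $\alpha\le\frac73$ and exponential for $\alpha\ge\stp$. At $\stp$ their bounds are $\Omega(1.011^n)$ and $O(1.23^n)$. The polynomial range is now well understood. Blondel, Cassaigne and Jungers \cite{BCJ} proved that $c(n)$ is a $2$-regular sequence for rational $\alpha\in(2,\frac73]$, and described its growth by joint spectral quantities.

In the exponential range, Shur \cite{Sh1,Sh2} computed close bounds on $\gamma$ for many exponents; at $\stp$ he obtained $1.2206318\le\gamma\le1.2206448$. Such bounds do not control the ratio $c(n)/\gamma^n$. Pavlov \cite{Pa} and Bui and Rosenfeld \cite{BR} gave criteria under which this ratio is bounded. These require the forbidden words to be sparse, and they do not apply to binary words with $\alpha\le3$. In a related direction, Climenhaga \cite{Cl} proved that power-free shifts with $\alpha>12$ have a unique measure of maximal entropy. As far as we know, even the bound $c(n)=O(\gamma^n)$ was open for binary cubefree words.

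How does $c(n)$ grow once it is exponential? We prove that for binary words and every $\alpha\ge\stp$,
$$ \gamma^n\le c(n)\le K\gamma^n \qquad\text{and}\qquad c(n)=A\gamma^n+O(\theta^n), $$
where $K$ is an absolute constant, while $A\ge1$ and $\theta<\gamma$ depend on $\alpha$ (Theorems~\ref{upper} and~\ref{main}). By \cite{KS}, the range of $\alpha$ is best possible. We also show that the jump of $\gamma$ at $\frac73$ recurs at every larger rational number and nowhere else (Theorem~\ref{jumps}). The remaining sections treat the transition property and larger alphabets.

The proofs rest on a structure theorem: after the removal of a suffix that is usually short, an $\alpha$-power-free word can be continued by one fixed infinite word. Continuing a word into the Thue--Morse word, with rare factors serving as markers, is an idea used by Petrova and Shur \cite{PS} for cubefree words. Counting repetitions by deleting letters that the period determines is a familiar device; see \cite{BR} and the references there.

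\section{Preliminary lemmas}

Let $\mu$ be the morphism $0\to01$, $1\to10$, let $\tm=\mu^\omega(0)=01101001\cdots$ be the Thue--Morse word, and let a bar denote the exchange of $0$ and $1$. Call a finite or infinite word {\sl Morse} if all its finite factors occur in $\tm$. We use the following standard facts.

Morse words are overlap-free, so a Morse word with period $p$ has length at most $2p$. They are closed under reversal, complementation and $\mu$. Every infinite Morse word contains every factor of $\tm$. Neither $00100$ nor $11011$ occurs in an image under $\mu$. The prefix $T_j=\mu^{2j}(0)$ of $\tm$ is a palindrome of length $4^j$. Since $00$, $01$ and $10$ are Morse, so are the two-sided words $\tm^R\tm$, $\tm^R\overline{\tm}$ and $\overline{\tm}^R\tm$.

We quote three results, which are Theorem 5, Lemma 8 and Theorem 11 of \cite{KS}.

\begin{lemma}\label{ks}
\begin{itemize}
\item[(i)] For real $\alpha>2$, the morphism $\mu$ preserves $\alpha$-power-freeness, and hence also $\alpha^+$-power-freeness.
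\item[(ii)] There is a $21$-uniform morphism $h:\Sigma_4^*\to\Sigma_2^*$ that maps squarefree words to $\stp$-power-free words.
\item[(iii)] The binary $\stp$-power-free words have growth rate at least $2^{1/63}$.
\end{itemize}
\end{lemma}

Call a word {\sl $C$-tame} if, for every $p$, each of its factors with period $p$ has length at most $2p+C$.

\begin{lemma}\label{tame}
Let $\mathbf x$ be a left-infinite Morse word, $\mathbf y$ a right-infinite Morse word, and $W$ a finite word. Then $\mathbf xW\mathbf y$ is $C$-tame for some $C$.
\end{lemma}

\begin{proof}
If the whole word is Morse, take $C=0$. Otherwise enlarge $W$ so that $W$ is not Morse. Let $z$ be a factor with period $p$. If $z$ lies in $\mathbf xW$ or in $W\mathbf y$, then $|z|\le2p+|W|$. If not, write $z=z_1Wz_2$ with $z_1,z_2$ Morse. If $p\ge|W|$, then $|z_1|,|z_2|<p$, since otherwise $W$ would occur in $z_1$ or $z_2$. If $p<|W|$, then $|z|\le4p+|W|$. So $C=3|W|$ works.
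\end{proof}

The fixed continuation mentioned in the introduction is
$$ \bg=r\,\tm,\qquad\text{where}\quad r=11001001101001 .$$
Its first letters are $g_0g_1\cdots g_{17}=1100\;10\;0110\;1001\;0110$.

\begin{lemma}\label{guide}
\begin{itemize}
\item[(i)] The word $g_4g_5\cdots$ is Morse.
\item[(ii)] The word $\bg$ is $\stp$-power-free.
\item[(iii)] A prefix of $\bg$ with period $p$ has length at most $p+\min(6,\,1+p/3)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The word $001\tm$ is a suffix of $\overline{\tm}^R\tm$, and $g_4g_5\cdots$ is a suffix of $\mu^2(001\tm)$.

(ii) First, $M=g_3\cdots g_{10}=01001101$ is not Morse. Indeed, $\tm$ is a concatenation of the blocks $0110$ and $1001$, so an occurrence of $M$ in $\tm$ would contain a block. But in $M$ the factor $1001$ is followed by $101$, which begins no block, and the factor $0110$ is preceded by $010$, which ends no block.

Now let $z$ be a factor of $\bg$ with period $p$ and $|z|>7p/3$. By (i), $z$ starts at a position $\le3$. It does not reach position $10+p$, for then $M$ would occur at position $3+p$. Hence $|z|\le p+10$, and so $p\le7$. Moreover $g_i=g_{i+p}$ for more than $4p/3$ consecutive values of $i$, the first of which is at most $3$. The longest such stretches are as follows.
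\begin{center}
\begin{tabular}{|c|ccccccc|}
\hline
$p$&1&2&3&4&5&6&7\\ \hline
length&1&1&4&1&0&5&3\\ \hline
\end{tabular}
\end{center}
None exceeds $4p/3$, a contradiction.

(iii) Let $e(p)$ be the length of the longest common prefix of $\bg$ and $g_pg_{p+1}\cdots$. We must show that $e(p)\le\min(6,1+p/3)$. The factor $00100$ occurs in $\bg$ only at position $2$, so the prefix $1100100$ does not recur, and $e(p)\le6$. This suffices for $p\ge15$. For $1\le p<15$, the factor $11$ occurs at position $p$ only when $p=7$. Thus $e(p)\le1$ for the other values, and $e(7)=3$.
\end{proof}

Let $\ell(p)=\lceil\alpha p\rceil$ for a real exponent $\alpha$, and $\ell(p)=\lfloor\alpha p\rfloor+1$ for the exponent $\alpha^+$. A word is {\sl forbidden with period $p$} if it has period $p$ and length at least $\ell(p)$. We put $Z(x)=\sum_nc(n)x^n$, and $c(n)=0$ for $n<0$.

Unless stated otherwise, from now on words are binary and $\alpha\ge\stp$. Thus a forbidden word with period $p$ is longer than $7p/3$, and
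$$\tfrac12\le1/\gamma\le x_0:=2^{-1/63}.$$

\section{A structure theorem for $\alpha$-power-free words for $\alpha\ge\stp$}

Call a word $u$ {\sl ready} if $u\bg$ is $\alpha$-power-free. The empty word is ready. The next lemma says that when an attempt to continue a word by $\bg$ fails, there is an earlier position at which the word agrees with $\bg$ for longer.

\begin{lemma}\label{core}
Let $us$ be $\alpha$-power-free, where $s$ is a prefix of $\bg$, and suppose that $u$ is not ready. Then there is a forbidden word $z_1z_2$ with period $p$, where $z_1$ is a suffix of $u$ and $z_2$ is a prefix of $\bg$, such that
$$ |z_1|\ge p\qquad\text{and}\qquad |s|<|z_2|\le p+6 .$$
Moreover, the prefix of $\bg$ of length $|s|+1$ occurs in $us$ at position $|u|-p$.
\end{lemma}

\begin{proof}
A forbidden factor of $u\bg$ lies neither in $us$ nor in $\bg$, so it has the form $z_1z_2$ with $|z_2|>|s|$. Lemma~\ref{guide}~(iii) gives $|z_2|\le p+6$ and $|z_2|\le4p/3+1$. If $|z_1|\le p-1$, then $|z_1z_2|\le7p/3$, which is impossible. So $|z_1|\ge p$, and $z_2$ also occurs in $u\bg$ at position $|u|-p$. Since $p\ge1$, the first $|s|+1$ letters of this occurrence lie in $us$.
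\end{proof}

Since $\bg$ begins with $1100100$, we have in particular:
\begin{equation}\label{star}
\text{if $u\,110010$ is $\alpha$-power-free and avoids $00100$, then $u$ is ready.}
\end{equation}

\begin{theorem}\label{structure}
There are integers $f(d)\ge0$, independent of $\alpha$, such that $F(x)=\sum_{d\ge0}f(d)x^d$ converges for $0<x<1$ and the following holds. To each $\alpha$-power-free word $u$ one can assign a ready prefix $\pi(u)$ so that, for every $u'$ and $d$, at most $f(d)$ words $u$ of length $|u'|+d$ satisfy $\pi(u)=u'$.
\end{theorem}

\begin{proof}
Let $s_i$ be the prefix of $\bg$ of length $i$. Starting from $u_0=u$, we construct words $u_i$ such that $u_is_i$ is a prefix of $u$. If $u_{i-1}$ is ready, we stop and put $\pi(u)=u_{i-1}$. Otherwise we apply Lemma~\ref{core} to $u_{i-1}s_{i-1}$, obtaining $z_1$, $z_2$ and a period $p_i\ge|z_2|-6\ge i-6$. Let $u_i$ be $u_{i-1}$ without its last $p_i$ letters. By the lemma, $u_is_i$ is a prefix of $u$. The lengths decrease, so the process stops.

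We claim that $u_{i-1}$ is determined by $u_i$, $p_i$ and the number $a=\min(|z_2|,p_i)$, which lies in $\{1,\ldots,p_i\}$. By periodicity, the deleted block begins with $s_a$. If $a<p_i$, then $|z_1|>2p_i-a$, so the remaining $p_i-a$ letters of the block repeat the last $p_i-a$ letters of $u_i$. This proves the claim.

Hence, for a given $\pi(u)$, a sequence of periods $p_1,\ldots,p_t$ arises from at most $p_1\cdots p_t$ words $u$. We may therefore take
$$ F(x)=\sum_{t\ge0}\ \prod_{i=1}^{t}\ \sum_{p\ge\max(1,\,i-6)}p\,x^p .$$
For $0<x<1$ the innermost sum tends to $0$ as $i\to\infty$, so the series converges.
\end{proof}

Let $U=U_\alpha$ be the set of words $u$ such that $u\tm$ is $\alpha$-power-free, and let $U(x)=\sum_{u\in U}x^{|u|}$. If $u$ is ready, then $ur\in U$. So Theorem~\ref{structure} gives $x^{14}Z(x)\le F(x)U(x)$. With the absolute constant $\delta=4^{-14}/F(x_0)$, we obtain
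\begin{equation}\label{UZ}
U(x)\ge\delta Z(x)\qquad(\tfrac14\le x<1/\gamma).
\end{equation}

\section{Uniform upper bound on the number of $\alpha$-power-free words}

We now show that most pairs of words from $U$ can be joined. Put $q_p=\lceil p/12\rceil$ and
$$\eta_m=2\sum_{p\ge m/2}(q_p+1)x_0^{q_p}.$$
Then $\eta_m\to0$ as $m\to\infty$.

\begin{lemma}\label{glue}
Let $T=T_j$ and $m=|T|$. Let $J$ be an $\alpha$-power-free, $C$-tame word that begins and ends with $T$, where $m\ge12C$. Call a pair $(u,v)$ {\sl bad} if $uT$ and $Tv$ are $\alpha$-power-free but $uJv$ is not. Then the number $b(n,n')$ of bad pairs with $|u|=n$ and $|v|=n'$ satisfies
$$ b(n,n')\le\sum_{p\ge m/2}(q_p+1)\bigl(c(n-q_p)c(n')+c(n)c(n'-q_p)\bigr).$$
In particular, $\sum_{n,n'}b(n,n')x^{n+n'}\le\eta_mZ(x)^2$ for $0<x<1/\gamma$.
\end{lemma}

\begin{proof}
Let $(u,v)$ be bad, and let $z$ be a forbidden factor of $uJv$ with period $p$. It lies in none of $uT$, $J$, $Tv$, so it contains one of the two copies of $T$. Hence $m\le2p$. At most $2p+C$ letters of $z$ lie in $J$, so more than $p/3-C\ge p/6$ lie outside $J$. Thus $z$ contains the last $q_p$ letters of $u$ or the first $q_p$ letters of $v$.

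Consider the first case; the second is symmetric. Delete the last $q_p$ letters of $u$. As $|z|>2p$, each deleted letter among the first $p$ letters of $z$ equals the letter $p$ places to its right, and each other deleted letter equals the letter $p$ places to its left. These partners are not deleted, because $q_p\le p$. So $(u,v)$ can be recovered from the shortened pair, from $p$, and from the number of deleted letters of the first kind. That number has at most $q_p+1$ possible values.
\end{proof}

\begin{theorem}\label{upper}
There is an absolute constant $K$ such that $\gamma^n\le c(n)\le K\gamma^n$ for all $\alpha\ge\stp$ and all $n\ge0$.
\end{theorem}

\begin{proof}
Fix $m=4^j$ with $\eta_m\le\delta^2/2$, and apply Lemma~\ref{glue} with $J=T$ and $C=0$. Let $\frac14\le x<1/\gamma$, and give a pair $(u,v)$ the weight $x^{|u|+|v|}$. If $u,v^R\in U$, then $uT$ and $Tv$ are $\alpha$-power-free, since $T$ is a palindrome. By (\ref{UZ}), the pairs of this kind that are not bad have total weight at least $\delta^2Z(x)^2/2$.

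Each of them yields an $\alpha$-power-free word $uTv$, and a word of length $n$ arises at most $n$ times. Therefore $x^m\delta^2Z(x)^2/2\le xZ'(x)$. With $\kappa=4^{-m}\delta^2/2$, this gives $(1/Z)'\le-\kappa$. Integrating from $x$ toward $1/\gamma$, we get $1/Z(x)\ge\kappa(1/\gamma-x)$, and so
$$ Z(x)\le\frac{2}{\kappa(1-\gamma x)} .$$

Let $n\ge1$ and $y_i=c(i)\gamma^{-i}$. Take $\gamma x=n/(n+1)$. Then $x\ge\frac14$ and $(\gamma x)^i>\frac13$ for $i\le n$, so $\sum_{i\le n}y_i\le6(n+1)/\kappa$. By submultiplicativity,
$$\sqrt{y_n}\le\sqrt{y_iy_{n-i}}\le(y_i+y_{n-i})/2\qquad(0\le i\le n).$$
Averaging over $i$ gives $y_n\le36/\kappa^2$. So we may take $K=36/\kappa^2$.
\end{proof}

The constant obtained in this way is enormous, and we make no attempt to reduce it.

\section{Asymptotic formula for the number of $\alpha$-power-free words}

Let $c(u,n)$ be the number of words $v$ of length $n$ such that $uv$ is $\alpha$-power-free. We begin with an expansion that holds over every alphabet and for every exponent. Its proof is an estimate of Lasota--Yorke type \cite{LY}.

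We use the following standard fact \cite{Nu}. Let $P$ be a bounded operator on a complex Banach space, and suppose that $\|P^n-Q_n\|\le\rho_n$ for some compact operators $Q_n$. If $\lambda_0>\limsup\rho_n^{1/n}$, then the spectrum of $P$ in $|\lambda|\ge\lambda_0$ consists of finitely many eigenvalues of finite algebraic multiplicity.

\begin{theorem}\label{expansion}
Let $k\ge2$ and $\alpha>1^+$, and suppose that the language $L$ of $\alpha$-power-free words over $\Sigma_k$ is infinite, with growth rate $\gamma$. For every $\lambda_0>\gamma^{1/\alpha}$ there is a finite set $\Lambda\subset\mathbb C$ such that, for each $u\in L$,
$$ c(u,n)=\sum_{\lambda\in\Lambda}Q_{\lambda,u}(n)\lambda^n+O(\lambda_0^n), $$
where the $Q_{\lambda,u}$ are polynomials.
\end{theorem}

\begin{proof}
Choose $y$ with $1/\lambda_0<y<\gamma^{-1/\alpha}$, and put $D=1/(1-y)+Z(y^\alpha)<\infty$. Let $V$ be the space of finitely supported functions $\nu:L\to\mathbb C$, with the norm $\|\nu\|=\max_w|\nu(w)|y^{-|w|}$. For $u\in L$, let $\chi_u(w)$ be $1$ if $w$ is a suffix of $u$, and $0$ otherwise. The $\chi_u$ form a basis of $V$. Define a linear map by $P\chi_u=\sum_a\chi_{ua}$, summed over the letters $a$ with $ua\in L$. Then $c(u,n)=(P^n\chi_u)(\epsilon)$.

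Let $n\ge1$, and let $w=w'v\in L$ with $|v|=n$. Consider the words $s\in L$ that end with $w'$ and satisfy $sv\notin L$. Let $S$ consist of those that have no proper suffix of the same kind. Then
\begin{equation}\label{Pn}
(P^n\nu)(w)=\nu(w')-\sum_{s\in S}\nu(s)\qquad(\nu\in V).
\end{equation}
Indeed, for $\nu=\chi_u$ both sides equal $1$ if $u$ ends with $w'$ and $uv\in L$, and both equal $0$ otherwise.

Let $s\in S$. Then $|s|>|w'|$, and by minimality every forbidden factor of $sv$ is a prefix of $sv$. The shortest one, say with period $p$, has length $\ell(p)$ and equals $sv'$, where $v'$ is a nonempty prefix of $v$. Fix $v'$, and put $e=|w'v'|$. Then $|s|-|w'|=\ell(p)-e>0$. The word $sv'$ is determined by its last $p$ letters, and its last $e$ letters are known.

If $p\le e$, there is thus at most one $s$ for each $p$. As $\ell$ is strictly increasing, these words contribute at most $1/(1-y)$ to $\sum_sy^{|s|-|w'|}$. If $p=e+i$ with $i\ge1$, there are at most $c(i)$ words $s$, and $\ell(p)-e\ge\alpha i$. These words contribute at most $Z(y^\alpha)$ in all. There are $n$ choices for $v'$, so (\ref{Pn}) gives
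$$ |(P^n\nu)(w)|\,y^{-|w|}\le(1+nD)\,y^{-n}\|\nu\|\qquad(|w|\ge n).$$

The case $n=1$, together with the identity $(P\nu)(\epsilon)=\sum_a(P\nu)(a)$, shows that $P$ is bounded. So $P$ extends to the completion of $V$. Only finitely many words are shorter than $n$, so $P^n$ is within $(1+nD)y^{-n}$ of an operator of finite rank. By the fact quoted above, the completion is the direct sum of two closed invariant subspaces. One is finite-dimensional, and on the other $P$ has spectral radius less than $\lambda_0$. The expansion follows.
\end{proof}

We return to binary words with $\alpha\ge\stp$. Take $\gamma^{1/\alpha}<\lambda_0<\gamma$. By Theorem~\ref{upper}, $c(u,n)\le c(n)\le K\gamma^n$. A nontrivial linear combination of sequences $\omega^n$ with distinct $\omega$ of modulus $1$ has positive mean square, so it does not tend to $0$. Hence the terms with $|\lambda|>\gamma$ vanish, and those with $|\lambda|=\gamma$ have constant coefficients. That is, for some $\rho<1$,
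\begin{equation}\label{periph}
\gamma^{-n}c(u,n)=\sum_{|\omega|=1}a_\omega(u)\,\omega^n+O(\rho^n),
\end{equation}
where the sum is finite. The coefficient $a_\omega(u)$ is the Ces\`aro mean of $(\gamma\omega)^{-n}c(u,n)$, and it is $0$ if $u$ is not $\alpha$-power-free.

It remains to eliminate the terms with $\omega\ne1$. We do this by exchanging factors of different lengths, in the spirit of Kesten's argument for self-avoiding walks \cite{Ke}.

\begin{lemma}\label{lengths}
There are words $w$ of lengths $21$ and $37$ such that $\tm^Rw\tm$ is $\stp$-power-free.
\end{lemma}

\begin{proof}
The word $110010$ occurs in $\tm$ at position $7$ and in $\overline{\tm}$ at position $23$. Let $w'$ be the prefix that precedes one of these occurrences. Then $\tm^Rw'110010$ is Morse. By (\ref{star}), every finite suffix of $\tm^Rw'$ is ready for the exponent $\stp$. Take $w=w'r$.
\end{proof}

\begin{theorem}\label{main}
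For every $\alpha\ge\stp$ there are constants $A\in[1,K]$ and $\theta<\gamma$ such that the number of binary $\alpha$-power-free words of length $n$ is
$$c(n)=A\gamma^n+O(\theta^n).$$
\end{theorem}

\begin{proof}
Fix $\omega\ne1$ with $|\omega|=1$. By (\ref{periph}) and Theorem~\ref{upper}, it suffices to prove that $a_\omega(\epsilon)=0$. Put
$$ G(u)=(\gamma\omega)^{-|u|}a_\omega(u),\qquad H(u)=\gamma^{-|u|}a_1(u).$$
From $c(u,n+1)=c(u0,n)+c(u1,n)$ we get $G(u)=G(u0)+G(u1)$, and likewise for $H$. Also $|G(u)|\le H(u)\le K\gamma^{-|u|}$. Let $\varphi(u)=G(u)/H(u)$, with $\varphi(u)=0$ when $H(u)=0$. Thus $|\varphi|\le1$.

\medskip
Step 1: for every fixed word $w$,
\begin{equation}\label{mart}
\lim_{n\to\infty}\sum_{|u|=n}|G(uw)-\varphi(u)H(uw)|=0 .
\end{equation}
Let $S_n=\sum_{|u|=n}H(u)|\varphi(u)|^2$, so that $S_n\le H(\epsilon)$. The additivity of $G$ and $H$ gives
$$ S_{n+d}-S_n=\sum_{|u|=n}\sum_{|w|=d}H(uw)\,|\varphi(uw)-\varphi(u)|^2 .$$
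So $S_n$ is nondecreasing and converges. By the Cauchy--Schwarz inequality, the square of the sum in (\ref{mart}) is at most $H(\epsilon)(S_{n+|w|}-S_n)$, which tends to $0$.

\medskip
Step 2: if $R_n$ denotes the set of ready words of length $n$, then
\begin{equation}\label{phi}
\lim_{n\to\infty}\gamma^{-n}\sum_{u\in R_n}|\varphi(u)|=0 .
\end{equation}
Since $\gcd(21,37)=1$, Lemma~\ref{lengths} provides a word $w$ of length $e$ with $\omega^e\ne1$. By Lemma~\ref{tame}, $\tm^Rw\tm$ is $C$-tame for some $C$. Let $T=T_j$ with $m=|T|\ge12C$. Lemma~\ref{glue} applies both to $J=TT$ and to $J=TwT$.

Let $u\in R_n$. If $urJv$ is $\alpha$-power-free, then so is $Tv$, and the converse holds unless $(ur,v)$ is bad. By Lemma~\ref{glue} and Theorem~\ref{upper},
$$ \sum_{u\in R_n}|c(T,n')-c(urJ,n')|\le b(n+14,n')\le\eta_mK^2\gamma^{n+14+n'} .$$
Taking Ces\`aro means over $n'$, we obtain
$$ \sum_{u\in R_n}|a_\omega(T)-a_\omega(urJ)|\le\eta_mK^2\gamma^{n+14},$$
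and the same bound for $a_1$. Combining these with (\ref{mart}) for the word $rJ$ gives
$$ \limsup_{n\to\infty}\ \gamma^{-n}\sum_{u\in R_n}\bigl|\omega^{-n-14-|J|}a_\omega(T)-\varphi(u)a_1(T)\bigr|\le2\eta_mK^2\gamma^{14}.$$
Now multiply each term for $J=TwT$ by $\omega^e$ inside the absolute value, and subtract it from the corresponding term for $J=TT$. The parts containing $a_\omega(T)$ cancel, so
$$ |1-\omega^e|\;a_1(T)\;\limsup_{n\to\infty}\gamma^{-n}\sum_{u\in R_n}|\varphi(u)|\le4\eta_mK^2\gamma^{14}.$$

The word $Tv$ is $\alpha$-power-free whenever $v^R\in U$. Hence, by (\ref{UZ}) and $c(n)\ge\gamma^n$,
$$ a_1(T)=\lim_{x\uparrow1/\gamma}(1-\gamma x)\sum_nc(T,n)x^n\ge\liminf_{x\uparrow1/\gamma}(1-\gamma x)U(x)\ge\delta .$$
Letting $m\to\infty$ proves (\ref{phi}).

\medskip
Step 3: conclusion. We have $|a_\omega(\epsilon)|\le\sum|G(u)|$, summed over the $\alpha$-power-free words $u$ of length $n$. Write $u=u'w$ with $u'=\pi(u)$, and fix an integer $d_0$. If $|w|\le d_0$, we use
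$$ |G(u)|\le|G(u'w)-\varphi(u')H(u'w)|+K\gamma^{-n}|\varphi(u')| .$$
There are finitely many such $w$, so by (\ref{mart}) and (\ref{phi}) the total of these terms tends to $0$ as $n\to\infty$. By Theorem~\ref{structure}, the terms with $|w|>d_0$ total at most
$$ \sum_{d>d_0}f(d)\,c(n-d)\,K\gamma^{-n}\le K^2\sum_{d>d_0}f(d)x_0^d .$$
This tends to $0$ as $d_0\to\infty$. Hence $a_\omega(\epsilon)=0$.
\end{proof}

\section{Jumps of the growth rate}

The tables in \cite{Sh2} exhibit jumps of $\gamma_\alpha$ at twenty rational exponents. To find one at every rational $\beta>\frac73$, we need a $\beta$-power that can be inserted into $\beta^+$-power-free words. Currie and Rampersad \cite{CR} produced repetitions of controlled exponent by iterating $\mu$ and trimming, and our construction is similar.

\begin{lemma}\label{exact}
For every rational $\beta>\frac73$ there is a finite word $W$, containing a $\beta$-power, such that $\overline{\bg}^RW\bg$ is $\beta^+$-power-free.
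\end{lemma}

\begin{proof}
Choose $n\ge8$ with $\beta n$ an integer, and $j$ with $(\beta-\frac73)2^j\ge2\beta$. Let $v$ be a squarefree word of length $n-1$ over $\Sigma_3$. In the two-sided periodic word $\cdots3v3v\cdots$, every square contains the letter $3$ and so has length at least $2n$. Let $\mathbf y$ be the image of this word under $\mu^j\circ h$, which is $N$-uniform with $N=21\cdot2^j$. Then $\mathbf y$ has period $q=nN$. By Lemma~\ref{ks}, its factors of length at most $(2n-2)N$ are $\stp$-power-free.

We claim that if a factor $z$ of $\mathbf y$ has period $p$ and $|z|>7p/3$, then $q$ divides $p$. Considering the prefix of $z$ of length $\lfloor7p/3\rfloor+1$, we see that $7p/3\ge(2n-2)N$. As $n\ge8$, this gives $4p/3\ge q$, and so $|z|>p+q$. By the Fine--Wilf theorem, $z$ has period $d=\gcd(p,q)$, and hence so does $\mathbf y$. The same inequality applied to $d$ gives $4d/3\ge q$. Thus $d=q$, as claimed.

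Let $z_0$ be a factor of $\mathbf y$ that is the image of $\beta n$ consecutive letters. It is a $\beta$-power with period $q$. Let $a$ and $b$ be the complements of the letters that precede and follow $z_0$ in $\mathbf y$. We show that $az_0b$ is $\beta^+$-power-free. Suppose it has a factor $z$ with period $p$ and length $\lfloor\beta p\rfloor+1$. The word $az_0b$ is a factor of an image under $\mu^j$, so its factors of length at most $2^j$ are Morse. Hence $\beta p\ge2^j$, and more than $\beta p-2\ge7p/3$ letters of $z$ lie in $z_0$. By the claim, $q$ divides $p$. Since $|z|\le\beta q+2$, we get $p=q$, and $z$ is $az_0$ or $z_0b$. Neither word has period $q$, a contradiction.

Both $\mu^5(0)$ and $\mu^5(1)$ contain $101100$ and $110010$. So $\mu^5(az_0b)$ has a factor $101100\,W\,110010$ in which $W$ contains the $\beta$-power $\mu^5(z_0)$. This factor is $\beta^+$-power-free and avoids $00100$ and $11011$. By (\ref{star}), the word $101100\,W\bg$ is $\beta^+$-power-free. It still avoids $11011$, because $\bg$ does. The reversed complements of its long prefixes therefore end with $110010$ and avoid $00100$. Applying (\ref{star}) to them completes the proof.
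\end{proof}

\begin{theorem}\label{jumps}
On the real interval $[\frac73,\infty)$, the function $\alpha\mapsto\gamma_\alpha$ is strictly increasing. It is continuous from the left, and its limit from the right at $\alpha$ is $\gamma_{\alpha^+}$. It is discontinuous at $\alpha$ if and only if $\alpha$ is rational.
\end{theorem}

\begin{proof}
Fix $n$. For $\alpha'$ slightly below $\alpha$ we have $c_{\alpha'}(n)=c_\alpha(n)$, and for $\alpha'$ slightly above $\alpha$ we have $c_{\alpha'}(n)=c_{\alpha^+}(n)$. In the range $\alpha\ge\stp$, Theorem~\ref{upper} gives
\begin{equation}\label{approx}
(c_\alpha(n)/K)^{1/n}\le\gamma_\alpha\le c_\alpha(n)^{1/n}.
\end{equation}
Letting $n\to\infty$ yields both one-sided limits. For irrational $\alpha$ we have $\gamma_{\alpha^+}=\gamma_\alpha$. So it remains to prove that $\gamma_\beta<\gamma_{\beta^+}$ for rational $\beta$. For $\beta=\frac73$ this is the theorem of \cite{KS}.

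Let $\beta>\frac73$, and suppose that $\gamma_\beta=\gamma_{\beta^+}=\gamma$. By Lemmas~\ref{tame} and~\ref{guide}, the two-sided word of Lemma~\ref{exact} is $C$-tame for some $C$. Choose $T=T_j$ of length $m\ge12C$ with $\eta_mK^2\le\delta^2/2$. Both tails of that word contain $T$, so it has a factor $J$ that contains $W$ and begins and ends with $T$.

Apply Lemma~\ref{glue}, with the exponent $\beta^+$, to the pairs $(u,v)$ with $u,v^R\in U_\beta$. Let $\frac14\le x<1/\gamma$. By (\ref{UZ}), these pairs have total weight at least $\delta^2(1-\gamma x)^{-2}$. The bad ones have weight at most $\eta_mK^2(1-\gamma x)^{-2}$. Each of the others yields a $\beta^+$-power-free word $uJv$.

A word arises in this way at most $|J|$ times. Indeed, if $uJv=u'Jv'$ with $|u'|\ge|u|+|J|$, then $u'$ contains a $\beta$-power, which is impossible. Hence
$$ \frac{x^{|J|}\delta^2}{2(1-\gamma x)^2}\le|J|\sum_nc_{\beta^+}(n)x^n\le\frac{|J|K}{1-\gamma x}.$$
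This fails as $x\to1/\gamma$.
\end{proof}

Inequality (\ref{approx}) also shows that $\gamma_\alpha$ and $\gamma_{\alpha^+}$ are computable for every rational $\alpha\ge\frac73$.

\section{Joining two words}

Restivo and Salemi \cite{RS} asked when two power-free words $u$ and $v$ can be joined into a power-free word $uwv$. Petrova and Shur \cite{PS} proved that for cubefree words it is enough that $u$ be extendable to the right and $v$ to the left. A slightly weaker statement had been conjectured by Shur \cite{Sh1} for all power-free languages. For larger alphabets, see Rukavicka \cite{Ru}. Lemma~\ref{core} settles the binary case in the whole exponential range.

\begin{theorem}
Let $\alpha\ge\stp$. Suppose that $u$ is a prefix of a right-infinite binary $\alpha$-power-free word, and that $v$ is a suffix of a left-infinite one. Then $uwv$ is $\alpha$-power-free for some binary word $w$.
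\end{theorem}

\begin{proof}
Let $\mathbf y$ be the infinite word beginning with $u$. We first find a ready word $u'$ such that $u$ is a prefix of $u'\bg$.

Suppose that every prefix of $\bg$ occurs in $\mathbf y$. Let $s$ be the prefix of $\bg$ of length $|u|$, and let $u's$ be the shortest prefix of $\mathbf y$ ending with $s$. By Lemma~\ref{core}, $u'$ is ready.

Otherwise, let $s$ be the longest prefix of $\bg$ that occurs infinitely often in $\mathbf y$. Choose $N$ so that the prefix of $\bg$ of length $|s|+1$ occurs in $\mathbf y$ only at positions below $N$. If $u's$ is a prefix of $\mathbf y$ and $u'$ is not ready, then Lemma~\ref{core} gives a period $p>|u'|-N$ with
$$7p/3<|u'|+p+6<2p+N+6 .$$
This bounds $p$, and hence $|u'|$. So any sufficiently late occurrence of $s$ provides the required $u'$.

Thus $u$ is a prefix of $u_1\tm$ for some $u_1\in U$. By symmetry, $v$ is a suffix of $\tm^Rv_1$ for some $v_1$ with $v_1^R\in U$. A forbidden factor of $u_1T_jv_1$ with period $p$ must meet both $u_1$ and $v_1$. Then $4^j\le2p$ and $7p/3<2p+|u_1v_1|$, so $4^j<6|u_1v_1|$. For large $j$, therefore, $u_1T_jv_1$ is $\alpha$-power-free and has the form $uwv$.
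\end{proof}

\section{Larger alphabets}

With a third letter available as a marker, as in \cite{PS,Ru}, the argument becomes easier.

\begin{theorem}
Let $k\ge3$ and $\alpha>2^+$. Then the number of $\alpha$-power-free words of length $n$ over $\Sigma_k$ is $A\gamma^n+O(\theta^n)$ for some $A\ge1$, $\gamma>1$ and $\theta<\gamma$.
\end{theorem}

\begin{proof}
We list the changes in Sections 3--5; constants may now depend on $k$ and $\alpha$. We have $\gamma>1$ by \cite{Br}, and we put $x_0=1/\gamma$. The bounds $\gamma\le2$ and $x\ge\frac14$ become $\gamma\le k$ and $x\ge\frac1{2k}$. Choose $0<\sigma\le\frac13$ so that every forbidden word with period $p$ is longer than $(2+\sigma)p$.

Take $r=2$, so that $\bg=2\tm$ and the length $14$ becomes $1$. The word $\tm^R2\tm$ is overlap-free, because every letter of an overlap occurs in it twice. In particular $\bg$ is $\alpha$-power-free. A prefix of $\bg$ with period $p$ has length at most $p$, so the proofs of Lemma~\ref{core} and Theorem~\ref{structure} go through. In Lemma~\ref{glue}, require $m\ge4C/\sigma$ and put $q_p=\lceil\sigma p/4\rceil$. Then more than $\sigma p-C\ge\sigma p/2$ letters of $z$ lie outside $J$, as needed. In the proof of Theorem~\ref{main}, the additivity of $G$ and $H$ runs over all $k$ letters, and in Step 2 we take $w=2$ and $e=1$.
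\end{proof}

Together with Theorem~\ref{main} and \cite{KS}, this gives a dichotomy for all alphabets and all $\alpha>2^+$. Either $k=2$ and $\alpha\le\frac73$, and the growth is polynomial, or $c(n)\sim A\gamma^n$ with $\gamma>1$. We have not proved the asymptotic formula for $k\ge3$ and $\alpha\le2^+$, and in particular not for ternary squarefree words. In those cases we obtain only the expansion of Theorem~\ref{expansion}.

\section{Numerical results}

For illustration, we give rounded values of $c(n)/\gamma^n$ for binary words. They are formed from the counts in \cite{KS} and the estimates of $\gamma$ in \cite{Sh2}, and no proof depends on them. By Theorem~\ref{main}, each row converges.

\begin{center}
\begin{tabular}{|l|rrrr|}
\hline
$n$&16&20&24&28\\ \hline
$\alpha=\stp$, $\gamma\approx1.22064$&11.4&11.5&12.0&12.4\\ \hline
$\alpha=3$, $\gamma\approx1.457577$&2.814&2.842&2.845&2.847\\ \hline
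\end{tabular}
\end{center}

\end{document}
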